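\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\1}{\mathbf 1}

\title[Endpoint gradient bounds by counting components]
{Endpoint gradient bounds for centered convex maximal operators\\
by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the endpoint gradient bound for centered maximal
averages over a convex body in dimension $d\ge2$. It includes signed
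radius bands, BV inputs and domination of the singular derivative with
constant one. The normal of the body need only be Dini continuous. This
covers both cases of the main theorem of Long and removes its contact
hypothesis. We count components of superlevel sets on lines. Long
components are controlled by the input, and short components by moving
the averaging body along one of two straight paths. The direction
histories, gradient decompositions and chains of balanced kernels of the
earlier proofs are not needed.
\end{abstract}
\maketitle

\section{Introduction}

We prove that centered maximal averages over a convex body with Dini
continuous normal increase the variation by at most a constant factor.
Beyond calculus, the proof uses only the Hardy--Littlewood maximal theorem
and textbook facts about BV functions.

Kinnunen~\cite{Kinnunen} bounded the maximal operator on Sobolev spaces
with exponent above one, and Haj{\l}asz--Onninen~\cite{HO} asked for the
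gradient bound at exponent one. Kurka~\cite{Kurka} settled the centered
problem on the line, Weigt~\cite{Weigt} the uncentered problem for cubes,
and OpenAI~\cite{OpenAI} the centered problem for planar disks.
Long~\cite[Theorem~1.1]{Long} extended the last result to two classes of
convex bodies in all dimensions. That is the theorem we reprove.

Let $d\ge2$, $q_d=d/(d-1)$ and $B_r=B(0,r)$. We denote the singular, jump
and Cantor parts of a derivative by $D^s,D^j,D^c$. The space
$\mathcal X_d=\{g\in L^{q_d}\cap BV_{\rm loc}:|Dg|(\R^d)<\infty\}$ of real
functions contains $BV\cap L^1$. For a bounded open convex set $K\ni0$ put
\[
 A_t^Kg(x)=\frac1{|K|t^d}\int_{x+tK}g,\qquad
 S_{a,b}^Kg=\sup_{a\le t\le b}A_t^Kg,\qquad
 M_Kf=\sup_{t>0}A_t^K|f|.
\]
If the gauge $p$ of $K$ is $C^1$ away from zero, define
\[
 \omega(\sigma)=\sigma+\sup\{|\nabla p(y)-\nabla p(z)|:
       p(y),p(z)\ge\tfrac12,\ |y-z|\le\sigma\}.
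\]

\begin{theorem}\label{thm:main}
Suppose that $p\in C^1(\R^d\setminus\{0\})$ and
\begin{equation}\label{eq:dini}
 \int_0^1\omega(\sigma)\,\frac{d\sigma}\sigma<\infty .
\end{equation}
For $g\in\mathcal X_d$ and $0<a\le b<\infty$,
\begin{equation}\label{eq:band}
 S_{a,b}^Kg\in L^{q_d}\cap\Lip,\qquad
 \|\nabla S_{a,b}^Kg\|_1\le C_K|Dg|(\R^d),
\end{equation}
and $S_{a,b}^Kg\in W^{1,1}$ if also $g\in L^1$. For $f\in\mathcal X_d$,
\begin{gather}
 M_Kf\in L^{q_d}\cap BV_{\rm loc},\qquad
 |D(M_Kf)|(\R^d)\le C_K|D(|f|)|(\R^d),\label{eq:BV}\\
 |D^s(M_Kf)|\le|D^s(|f|)|\le|D^sf|.\label{eq:singular}
\end{gather}
The constant depends only on $d$, the inner and outer radii of $K$ about
zero, and a bound for the integral~\eqref{eq:dini}.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:count} reduces the band estimate for smooth $g$ to a
local input, which is Proposition~\ref{prop:input}.
Section~\ref{sec:BV} passes to $\mathcal X_d$ and proves
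\eqref{eq:BV} and~\eqref{eq:singular}.
\end{proof}

\begin{corollary}\label{cor:cases}
These conclusions hold under either of the following assumptions:
\begin{enumerate}
\item $\partial K\in C^{1,\theta}$ with $0<\theta\le1$;
\item $p\in C^1(\R^d\setminus\{0\})$, and $\Phi=p^2/2$ satisfies
$|\nabla\Phi(y)-\nabla\Phi(z)|\le C[\log(1/|y-z|)]^{-\beta}$ for nearby
$y,z\in\partial K$, with $\beta>1$.
\end{enumerate}
For these bodies, and in particular for the ball, $f\in W^{1,1}$ implies
$M_Kf\in W^{1,1}_{\rm loc}$ and $\|\nabla M_Kf\|_1\le C_K\|\nabla f\|_1$.
\end{corollary}
\begin{proof}
On $\partial K$ we have $\nabla p(y)=\nabla\Phi(y)=n(y)/(y\cdot n(y))$,
where $n$ is the outer unit normal. Moreover $\nabla p(y)=\nabla p(y/p(y))$,
and $y/p(y)$ is Lipschitz on $\{p\ge1/2\}$. Hence $\omega(\sigma)$ is
$O(\sigma^\theta)$ or $O([\log(1/\sigma)]^{-\beta})$, and
\eqref{eq:dini} holds. The last claim follows from
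\eqref{eq:BV}--\eqref{eq:singular}.
\end{proof}

The corollary contains all of \cite[Theorem~1.1]{Long}, whose second case
assumes in addition a lower bound for the support gap of $\partial K$.

The proof starts from the area formula, which turns the variation of an
envelope on a line into a count of components of its superlevel sets.
Near each dyadic cube, $g$ is increasing in a cone of directions, up to
errors that are summable over all cubes. Suppose there were no errors. A
component much longer than the maximizing radius would then meet the
superlevel set of $g$, and short components would not exist. We charge
each failure of these statements to the error of a single cube.

The directions chosen for different cubes are therefore never compared.
This removes the direction law and global assembly of
\cite[Appendices~B--C]{Long} and \cite{OpenAI}. Moreover, a component of
known length can be detected from values of averages, so we may mollify
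$g$. This removes the scalar pairing of \cite[Appendix~A]{Long}, and one
comparison (Proposition~\ref{prop:paths}) replaces the kernel chains and
calibrated rows of \cite[Sections~5--6]{Long}.

Several ideas come from earlier work. Kurka~\cite{Kurka} isolates the
peaks that the input does not reach and sorts them by radius and length.
Weigt~\cite{Weigt} estimates variation level by level. Discounted prices
that telescope over scales, and the sweep by nested tangent bodies, are
from~\cite{OpenAI}. From~\cite{Long} we take concentration in the values
of $\nabla p$, doubly exponential widths, and the splitting into three
radius ranges in Section~\ref{sec:BV}. For the treatment of the Cantor
part compare \cite{LW,Long}. No result of these papers is assumed.

\section{A counting theorem for signed bands}\label{sec:count}

Dilating $K$ only relabels the radii, so assume $K\subset B_1$. Then
$\ell:=\Lip p\ge1$. We omit the superscript $K$, put $R=20d$, and let $C$
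depend on the data listed in Theorem~\ref{thm:main}. Until
Section~\ref{sec:BV}, $g\in C_c^\infty(\R^d)$ is real.

Let $\phi_\rho=|B_\rho|^{-1}\1_{B_\rho}$, and for $\rho\in2^{\mathbb Z}$
put $g_\rho=g*\phi_{\rho/2}*\phi_{\rho/4}*\cdots$. The radii sum to $\rho$,
so the convolution converges uniformly with all derivatives, and
\[
 g_\rho\in C_c^\infty,\qquad g_{2\rho}=\phi_\rho*g_\rho,\qquad
 \|g_\rho-g\|_\infty\le\rho\|\nabla g\|_\infty .
\]
The letter $s$ always ranges over $\{1,\frac12,\frac14,\dots\}$. Fix
weights with
\begin{equation}\label{eq:weights}
 w(s)\ge\sqrt s,\qquad W:=\sum_sw(s)\log_2(2/s)<\infty .
\end{equation}
For a unit vector $e$ define
\[
 \psi_e(h)=(|h|-4e\cdot h)_+,\qquad
 \epsilon_s=\int_{B_{2R}}\psi_e(\nabla g_s),\qquad
 \E_e(g)=\sum_sw(s)\epsilon_s .
\]
The price $\E_e(g)$ measures how far $\nabla g$ is from lying in a cone
about $e$, with a discount at fine scales. An \emph{$e$-component} of an
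open set is a connected component of its intersection with a line
parallel to $e$.

\begin{theorem}\label{thm:count}
Suppose that for every $g$, every unit vector $e$ and every $c\in[1,2]$
there is a Borel function $\Theta\ge0$ on $\R^d\times\R$ such that
\begin{equation}\label{eq:input}
 \iint\Theta\,dy\,d\lambda\le C_0\,\E_e(g),\qquad
 \int_J\Theta(y,\lambda)\,d\HH^1(y)\ge1,
\end{equation}
the latter for every $\lambda$ and every $e$-component $J\subset B_R$ of
$\{S_{1,c}g>\lambda\}$ of length at most $17$. Then, for all $g$ and
$0<a\le b<\infty$,
\[
 \|\nabla S_{a,b}g\|_1\le C(1+C_0)W\|\nabla g\|_1 .
\]
\end{theorem}

\subsection{One direction for each cube}
For a dyadic cube $Q$ with side $r$ and center $x_Q$, let $B_Q=B(x_Q,Rr)$.

\begin{lemma}\label{lem:direction}
There are unit vectors $n_Q$ such that the numbers
\[
 D_Q=\sum_sw(s)\int_{2B_Q}
   \bigl(|\nabla g_{sr}|-n_Q\cdot\nabla g_{sr}\bigr)
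\]
satisfy $\sum_QD_Q\le CW\|\nabla g\|_1$, the sum being over all dyadic
cubes.
\end{lemma}
\begin{proof}
Choose $n_Q$ to minimize $D_Q$, and fix a power of two $N\ge24R$. We have
$g_{Nr}=k_s*g_{sr}$, where $k_s=\phi_{Nr/2}*\phi_{Nr/4}*\dots*\phi_{sr}$.
The convolution of all factors but the first gives mass at least $2^{-d}$
to $B_{3Nr/8}$. Hence $k_s\ge C^{-1}r^{-d}$ on $B_{Nr/8}$, a ball
containing $Q-2B_Q$. For $x\in Q$, compare $n_Q$ with a unit vector $n$
such that $n\cdot\nabla g_{Nr}(x)=|\nabla g_{Nr}(x)|$. Since the
integrands are nonnegative,
\[
 D_Q\le Cr^d\sum_sw(s)
   \bigl(k_s*|\nabla g_{sr}|(x)-|\nabla g_{Nr}(x)|\bigr).
\]
Average over $x\in Q$ and sum. With $V(\rho)=\|\nabla g_\rho\|_1$ this gives
\[
 \sum_QD_Q\le C\sum_sw(s)\sum_{r\in2^{\mathbb Z}}\bigl(V(sr)-V(Nr)\bigr).
\]
The function $V$ is nonincreasing with values in $[0,\|\nabla g\|_1]$, so
the inner sum telescopes to at most $\log_2(N/s)\|\nabla g\|_1$.
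\end{proof}

\subsection{Approximate monotonicity}
\begin{lemma}\label{lem:monotone}
Let $1\le c\le2$, $S=S_{1,c}$ and $\E=\E_e(g)$. For $y\in B_{R+1}$,
\begin{equation}\label{eq:sandwich}
 Sg(y)\le Sg_s(y+4se)+\frac{\sqrt s\,\E}{|K|},\qquad
 Sg_s(y)\le Sg(y+4se)+\frac{\sqrt s\,\E}{|K|}.
\end{equation}
Moreover
\begin{equation}\label{eq:long}
 \int_{B_R}\bigl(Sg(y)-g(y+16e)\bigr)_+\,dy\le C\E .
\end{equation}
\end{lemma}
\begin{proof}
If $|v|\le\rho\le2$, then $(4\rho e+v)\cdot h\ge-\rho\psi_e(h)$ for every
$h$. Integration along segments gives
\begin{equation}\label{eq:segment}
 \int_{B_{R+30}}\bigl(g_s(y)-g_s(y+4\rho e+v)\bigr)_+\,dy
   \le\rho\,\epsilon_s .
\end{equation}
Take $\rho=s$ and average over $v\in B_s$, once directly and once after
replacing $y$ by $y-v$. We find that $(g_s-g_{2s}(\cdot+4se))_+$ and
$(g_{2s}-g_s(\cdot+4se))_+$ have integrals at most $s\epsilon_s$ over
$B_{R+29}$. Chain these estimates over the scales $s/2,s/4,\dots$. The
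shifts add up to $4se$, and the errors to
$\sum_{s'<s}s'\epsilon_{s'}\le\sqrt s\,\E$. Thus
\begin{equation}\label{eq:chain}
 \int_{B_{R+25}}\bigl(g-g_s(\cdot+4se)\bigr)_+\le\sqrt s\,\E,\qquad
 \int_{B_{R+25}}\bigl(g_s-g(\cdot+4se)\bigr)_+\le\sqrt s\,\E .
\end{equation}
Averaging over $y+tK$ with $1\le t\le c$ proves~\eqref{eq:sandwich}.

For $|v|\le2$ compare successively $g(y+v)$, $g_1(y+v+4e)$, $g_1(y+12e)$
and $g(y+16e)$. Use~\eqref{eq:segment} with $\rho=2$ in the middle step
and~\eqref{eq:chain} in the other two. This gives
$\int_{B_R}(g(y+v)-g(y+16e))_+\,dy\le4\E$. The integrand
in~\eqref{eq:long} is at most
$|K|^{-1}\int_{B_2}(g(y+v)-g(y+16e))_+\,dv$, so~\eqref{eq:long} follows.
\end{proof}

\subsection{Counting on lines}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
By scaling take $a=1$. Put $F=S_{1,b}g$, and $f_r=S_{r,\min(2r,b)}g$ for
$r=1,2,4,\dots$ with $r\le b$. These functions are Lipschitz, and
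$F=\max_rf_r\ge A_1g$. We discard the null set where one of them is not
differentiable. For each remaining $x$ take the least $r$ with
$f_r(x)=F(x)$, and let $Q(x)$ be the dyadic cube of side $r$ containing
$x$. Since $F-f_r$ has a minimum at $x$, we have
$\nabla F(x)=\nabla f_r(x)$.

Let $\Omega_e=\{x:e\cdot n_{Q(x)}\ge1/2,\ \partial_eF(x)\ne0\}$. For every
unit vector $n$, the integral of $|e\cdot h|$ over the spherical cap
$\{e:e\cdot n\ge1/2\}$ is at least $C^{-1}|h|$. It is therefore enough to
prove, for each fixed $e$, that
\begin{equation}\label{eq:goal}
 \int_{\Omega_e}|\partial_eF|\le C(1+C_0)W\|\nabla g\|_1 .
\end{equation}

\emph{The charges.}
Consider the cubes $Q$ with side $r\in[1,b]$ and $e\cdot n_Q\ge1/2$. If
$|h|=1$ and $\psi_e(h)>0$, then $|h-n_Q|\ge1/4$, so $1-n_Q\cdot h\ge1/32$.
Hence $\psi_e(h)\le160(|h|-n_Q\cdot h)$ for all $h$, and
$\tilde g(y)=g(x_Q+ry)$ satisfies $\E_e(\tilde g)\le160\,r^{1-d}D_Q$. Take
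$\Theta$ from~\eqref{eq:input} for $\tilde g$ and $c=\min(2,b/r)$, and set
\[
 \Theta_Q(y,\lambda)=\frac1r\,\Theta\Bigl(\frac{y-x_Q}r,\lambda\Bigr)
  +\frac1r\,\1\{y\in B_Q,\ A_1g(y+16re)\le\lambda<f_r(y)\}.
\]
By~\eqref{eq:input} and~\eqref{eq:long} for $\tilde g$,
\[
 \iint\Theta_Q\le C(1+C_0)D_Q+\frac1r\int_{2B_Q}|g-A_1g| .
\]
For fixed $r$ the balls $2B_Q$ have bounded overlap, and
$\|g-A_1g\|_1\le\|\nabla g\|_1$. By Lemma~\ref{lem:direction}, the sum
$\Theta_*=\sum_Q\Theta_Q$ over these cubes satisfies
\begin{equation}\label{eq:charges}
 \iint\Theta_*\le C(1+C_0)W\|\nabla g\|_1 .
\end{equation}

\emph{The count.}
For a line $L$ parallel to $e$ and a level $\lambda$, we claim that
\begin{equation}\label{eq:count}
 \#\bigl(L\cap\Omega_e\cap\{F=\lambda\}\bigr)
 \le2\,\#\bigl(L\cap\{A_1g=\lambda\}\bigr)
   +2\int_L\Theta_*(y,\lambda)\,d\HH^1(y).
\end{equation}
Let $x$ be counted on the left, and let $Q=Q(x)$ have side $r$. Since
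$\partial_ef_r(x)=\partial_eF(x)\ne0$, the point $x$ is an endpoint of an
$e$-component $I_x$ of $\{F>\lambda\}$ and of an $e$-component
$J_x\subset I_x$ of $\{f_r>\lambda\}$. An interval has at most two
endpoints, so the sets $I_x\cup\{x\}$ cover each point at most twice.
There are three cases.
\begin{enumerate}
\item If $A_1g>\lambda$ somewhere on $J_x$, then $A_1g=\lambda$ somewhere
on $J_x\cup\{x\}$, because $A_1g(x)\le F(x)=\lambda$.
\item If $J_x$ has length at most $17r$, then $J_x\subset B_Q$, and the
first term of $\Theta_Q$ has integral at least one over $J_x$.
\item Otherwise $A_1g\le\lambda<f_r$ on the segment of $J_x$ of length
$17r$ adjacent to $x$. It lies in $B_Q$, and the points $y$ for which it
contains both $y$ and $y+16re$ fill a segment of length $r$. So the second
term of $\Theta_Q$ has integral at least one over $J_x$.
\end{enumerate}
This proves~\eqref{eq:count}. Integrate it over $\lambda$ and $L$. The
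one-dimensional area formula gives
$\int_{\Omega_e}|\partial_eF|\le2\|\partial_eA_1g\|_1+2\iint\Theta_*$.
As $\|\partial_eA_1g\|_1\le\|\nabla g\|_1$, estimate~\eqref{eq:charges}
yields~\eqref{eq:goal}.
\end{proof}

\section{Concentration on a thin shell}\label{sec:shell}

Fix a unit vector $e$ and $c\in[1,2]$. We show that, for most centers,
$\partial_ep$ is nearly constant on the mass lying in a thin shell. Only
the mass enclosed by the shell is assumed to be bounded.

\begin{lemma}\label{lem:shell}
Let $\mu$ be a finite positive absolutely continuous measure, $\epsilon>0$
and $0<\sigma\le1/(10\ell)$. There is a Borel set $E\subset B_{R+1}$ with
$|E|\le C\sigma$ and the following property. If $x\in B_{R+1}\setminus E$,
$t\in[1,c]$ and $\mu(x+(t-\sigma^5)K)\le\epsilon$, then
\begin{equation}\label{eq:shell}
 \mu\{y:|p(y-x)-t|\le\sigma^5,\
       |\partial_ep(y-x)-\xi|>6\omega(\sigma)\}\le\sigma\epsilon
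\end{equation}
for some $\xi\in[-\ell,\ell]$, where $\xi=0$ if
$\dist(t,\{1,c\})\le\sigma^5$.
\end{lemma}
\begin{proof}
Write $\Delta=\sigma^5$ and $\eta=\sigma^3$. For fixed $z$ use the
coordinates $x=z-\rho\zeta$, with $\rho>0$ and $\zeta\in\partial K$. Then
$dx=\rho^{d-1}d\rho\,d\nu(\zeta)$, where $d\nu=d\HH^{d-1}/|\nabla p|$. By
subadditivity of $p$, both families
\[
 z-\rho\zeta+\rho K,\qquad T_\rho=z-\rho\zeta+(\rho-2\Delta)K
\]
increase with $\rho$, the second for $\rho>2\Delta$. Put
$m(\rho)=\min\{\mu(T_\rho),2\epsilon\}$.

\emph{The exceptional set.}
Call $(x,z)$ \emph{visible} if $\mu(x+p(z-x)K)\le2\epsilon$. For fixed $x$,
the points $z$ with this property have $\mu$-mass at most $2\epsilon$. Call
a visible pair \emph{bad} if $x\in B_{R+1}$, $\frac12\le\rho\le3$, and
\[
 m(\rho+\eta)-m(\rho)>\sigma\epsilon\qquad\text{or}\qquad
 \dist(\rho,\{1,c\})\le2\Delta .
\]
Monotonicity gives
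$\int_{1/2}^3(m(\rho+\eta)-m(\rho))\,d\rho\le2\epsilon\eta$. So on each ray
$(z,\zeta)$ the bad parameters have measure at most
$2\sigma^2+8\Delta\le3\sigma^2$. If a ray has a bad parameter, then by
nesting all its pairs with $\rho<1/2$ are visible, and they have
$x\in B_{R+4}$. Comparing ray by ray,
\[
 (dx\otimes\mu)\{\text{bad}\}
 \le C\sigma^2(dx\otimes\mu)\{\text{visible},\ x\in B_{R+4}\}
 \le C\sigma^2\epsilon .
\]
Hence $E=\{x:\mu\{z:(x,z)\text{ is bad}\}\ge\sigma\epsilon\}$ has measure
at most $C\sigma$.

\emph{The choice of $\xi$.}
Let $x,t$ be as in the statement, and $\Sigma=\{y:|p(y-x)-t|\le\Delta\}$.
If $\mu(\Sigma)\le\sigma\epsilon$, take $\xi=0$. Otherwise choose $t'$ with
$\mu(\Sigma\cap(x+t'K))=\sigma\epsilon$. Every $z$ in this set forms a
visible pair with $x$, and since $x\notin E$ one such pair is not bad. Fix
it, with its coordinates $\rho,\zeta$, and put $\xi=\partial_ep(\zeta)$.
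From $|\rho-t|\le\Delta$ we get $\dist(t,\{1,c\})>\Delta$ and
$T_\rho\subset x+(t-\Delta)K$. Thus $T_\rho$ misses $\Sigma$ and has mass
at most $\epsilon$. As $m(\rho+\eta)\le m(\rho)+\sigma\epsilon<2\epsilon$,
it follows that $\mu(\Sigma\cap T_{\rho+\eta})\le\sigma\epsilon$.

Now let $y\in\Sigma\setminus T_{\rho+\eta}$ and
$q=\nabla p(y-x+\eta\zeta)$. By convexity,
\[
 \eta\,q\cdot\zeta\ge p(y-x+\eta\zeta)-p(y-x)
   \ge(\rho+\eta-2\Delta)-(\rho+2\Delta),
\]
so $q\cdot\zeta\ge1-4\sigma^2$. Since $q\cdot v\le p(v)$ for all $v$,
\[
 1-4\sigma^2\pm\sigma q\cdot e\le p(\zeta\pm\sigma e)
   \le1\pm\sigma\xi+\sigma\omega(\sigma).
\]
Hence $|q\cdot e-\xi|\le5\omega(\sigma)$. Finally
$|q-\nabla p(y-x)|\le\omega(\sigma)$, which proves~\eqref{eq:shell}.
\end{proof}

\section{One comparison for short components}\label{sec:short}

Keep $e$ and $c$ fixed, and write $S=S_{1,c}$.

\subsection{Two straight paths}
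Move the center in the direction $e$ while decreasing the radius at rate
$\xi$. The part of the boundary where $\partial_ep$ is close to $\xi$ then
has almost no normal velocity. By Lemma~\ref{lem:shell} this part carries
nearly all the gradient in the shell. The average should therefore change
at an almost constant rate, which excludes a sharp peak.

\begin{proposition}\label{prop:paths}
There is $\sigma_0\in(0,1/(10\ell)]$ with the following property. Let
$G\in C_c^\infty$ be real, $\epsilon=\int_{B_{2R}}\psi_e(\nabla G)$,
$0<\sigma\le\sigma_0$ and $\delta=\sigma^6$. There is a Borel function
$H\ge0$ on $B_{R+1}$ with $\int H\le C\omega(\sigma)\epsilon$ such that
each $x\in B_{R+1}$ satisfies at least one of
\begin{align}
 SG(x-\tau e)&\ge SG(x)&&\text{for all }0\le\tau\le\delta,
     \label{eq:left}\\
 SG(x+\tau e)&\ge SG(x)-\tau H(x)&&\text{for all }0\le\tau\le\delta .
     \label{eq:right}
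\end{align}
With $\epsilon/|K|$ in place of $H(x)$, \eqref{eq:right} holds at every
$x\in B_{R+1}$.
\end{proposition}
\begin{proof}
Let $\mu=|\nabla G|\,dy$, and write $K_P=z+rK$ for $P=(z,r)$. All bodies
below lie in $B_{2R}$, so the definition of $\psi_e$ gives
\begin{equation}\label{eq:cone}
 4\int_{K_P}\partial_eG\ge\mu(K_P)-\epsilon .
\end{equation}
Translating a maximizing body along $e$ now proves the last assertion,
and with it the case $\epsilon=0$. For $\epsilon>0$ take $E$ from
Lemma~\ref{lem:shell} and set $H=\epsilon/|K|$ on $E$. It remains to prove
the alternative off $E$ with $H=C\omega(\sigma)\epsilon$.

Fix $x\in B_{R+1}\setminus E$ and $t\in[1,c]$ with
$A_tG(x)=SG(x)=:\lambda$. Put
\[
 P_*=(x,t-\sigma^5),\qquad
 \mathcal N=\{(z,r):|z-x|\le3\delta,\ |r-t|\le2\ell\delta\}.
\]
Since $5\ell\delta\le\sigma^5/2$, we have
$K_{P_*}\subset K_P\subset x+(t+\sigma^5)K$ for $P\in\mathcal N$. If
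$\mu(K_{P_*})>\epsilon$, then~\eqref{eq:cone} shows that $A_tG(x+\tau e)$
increases for $0\le\tau\le\delta$, and~\eqref{eq:right} holds. Otherwise
take $\xi$ from Lemma~\ref{lem:shell}.

We use the formula for a moving $C^1$ domain. If $\varphi$ is bounded and
continuous near $\partial K_P$, the derivative of $\int_{K_P}\varphi$ with
respect to $P$ in the direction $(v,\rho)$ is
\begin{equation}\label{eq:moving}
 r^{d-1}\int_{\partial K}\varphi(z+r\zeta)\,
    \bigl(v\cdot\nabla p(\zeta)+\rho\bigr)\,d\nu(\zeta).
\end{equation}
Thus $U(P)=\int_{K_P}(G-\lambda)$ has derivative $r^{d-1}Z(P)$ in the
direction $(e,-\xi)$, where
\[
 Z(P)=\int_{\partial K}\bigl(G(z+r\zeta)-\lambda\bigr)
          \bigl(\partial_ep(\zeta)-\xi\bigr)\,d\nu(\zeta).
\]

\emph{The rate is nearly constant.}
We claim that
\begin{equation}\label{eq:rate}
 |Z(P)-Z(P_*)|\le C_1\omega(\sigma)\bigl(\mu(K_P)+\epsilon\bigr)
 \qquad(P\in\mathcal N).
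\end{equation}
Let $(v,\rho)=P-P_*$. For $\zeta\in\partial K$ we have
$v\cdot\nabla p(\zeta)+\rho\ge\sigma^5/2$ and
$|v+\rho\zeta|\le3\sigma^5/2$. If $(z,r)$ lies on the segment from $P_*$ to
$P$ and $y=z+r\zeta$, then $\partial_ep(\zeta)=\partial_ep(y-z)$ differs
from $\partial_ep(y-x)$ by at most $\omega(\sigma)$. Set
\[
 \varphi(y)=\bigl(|\partial_ep(y-x)-\xi|+\omega(\sigma)\bigr)|\nabla G(y)| .
\]
Differentiating $Z$ along the segment, we obtain
\[
 |\partial_{(v,\rho)}Z|\le3\int_{\partial K}\varphi(z+r\zeta)
     \bigl(v\cdot\nabla p(\zeta)+\rho\bigr)\,d\nu(\zeta).
\]
By~\eqref{eq:moving} and then~\eqref{eq:shell},
\[
 |Z(P)-Z(P_*)|\le C\int_{K_P\setminus K_{P_*}}\varphi
   \le C\bigl(7\omega(\sigma)\mu(K_P)+2\ell\sigma\epsilon\bigr),
\]
which proves~\eqref{eq:rate}.

\emph{The paths.}
The mass $\mu(K_P)$ may be large. We absorb it by a small extra drift along
$e$. Put $\gamma=2^{d+1}C_1\omega(\sigma)$, choose $\sigma_0$ so that
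$\gamma\le1/2$, and let
\[
 P^\pm_\tau=\bigl(x+(\gamma\pm1)\tau e,\ t\mp\xi\tau\bigr),\qquad
 0\le\tau\le2\delta .
\]
Both paths stay in $\mathcal N$. Their radii $r$ stay in $[1,c]$, because
either $\xi=0$ or $\dist(t,\{1,c\})>\sigma^5$. So at the center of
$P_\tau^\pm$ we have $SG\ge\lambda+U(P_\tau^\pm)/(|K|r^d)$. Also
$U(P_0^\pm)=0$, and~\eqref{eq:cone} and~\eqref{eq:rate} give
\begin{align*}
 \frac d{d\tau}U(P^\pm_\tau)
 &=\pm r^{d-1}Z(P_\tau^\pm)+\gamma\int_{K_{P_\tau^\pm}}\partial_eG\\
 &\ge\pm r^{d-1}Z(P_*)-\frac{\gamma\epsilon}2
  \ge r^{d-1}\bigl(\pm Z(P_*)-\gamma\epsilon\bigr).
\end{align*}
If $Z(P_*)\le-\gamma\epsilon$, then $U\ge0$ along $P^-$, whose center
travels at least $\delta$ in the direction $-e$. This
gives~\eqref{eq:left}. Otherwise $U(P_\tau^+)\ge-2^d\gamma\epsilon\tau$,
which gives~\eqref{eq:right} with $H=2^d\gamma\epsilon/|K|$.
\end{proof}

\subsection{Verification of the local input}
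Decrease $\sigma_0$ to a power of two, and for $j\ge0$ put
\[
 \sigma_j=\sigma_0^{2^j},\qquad\delta_j=\sigma_j^6,\qquad
 s_j=\delta_{j+1}^4,\qquad
 w(s)=\sqrt s+\sum_j\omega(\sigma_j)\1_{\{s=s_j\}} .
\]
For $j\ge1$ we have
$\int_{\sigma_j}^{\sigma_{j-1}}\omega(\sigma)\,d\sigma/\sigma
\ge2^{j-1}\omega(\sigma_j)$, while $\log_2(2/s_j)\le C2^j$.
So~\eqref{eq:dini} implies~\eqref{eq:weights}.

\begin{proposition}\label{prop:input}
With these weights, the hypothesis of Theorem~\ref{thm:count} holds with
$C_0\le C$.
\end{proposition}
\begin{proof}
Write $\E=\E_e(g)$. For $j\ge1$ let $H_j$ be given by
Proposition~\ref{prop:paths} for $G=g_{s_j}$ and $\sigma=\sigma_j$. Let
$H_0=\epsilon_{s_0}/|K|$. Then $\sum_j\int_{B_{R+1}}H_j\le C\E$. Define
\begin{gather*}
 \Pi_j(y)=\delta_{j+1}H_j(y+4s_je)+2\delta_{j+1}^2\E/|K|,\\
 \Theta(y,\lambda)=\sum_{j\ge0}\frac4{\delta_{j+1}}\,
    \1\{y\in B_R,\ 0<Sg(y)-\lambda\le\Pi_j(y)\}.
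\end{gather*}
Integrating first in $\lambda$ gives $\iint\Theta\le C\E$.

Let $J\subset B_R$ be an $e$-component of $\{Sg>\lambda\}$, with length
$|J|$ and endpoints $x_-$ and $x_+=x_-+|J|e$. Then $Sg(x_\pm)=\lambda$. Let
$j\ge0$ be the least index with $|J|>\delta_{j+1}$, and write $s=s_j$. It
suffices to show that $Sg(y)-\lambda\le\Pi_j(y)$ whenever
\[
 y=x_+-\tau e,\qquad\delta_{j+1}/4\le\tau\le\delta_{j+1}/2,
\]
since these points fill a segment of $J$ of length $\delta_{j+1}/4$.

Put $x=y+4se$ and $z_\pm=x_\pm-4se$. By~\eqref{eq:sandwich},
\[
 Sg(y)\le Sg_s(x)+\delta_{j+1}^2\E/|K|,\qquad
 Sg_s(z_\pm)\le\lambda+\delta_{j+1}^2\E/|K| .
\]
Since $8s\le\tau$, the point $x$ lies between $z_-$ and $z_+$. Its distance
to $z_+$ is at most $\delta_{j+1}$. Its distance to $z_-$ is at most $|J|$,
which is at most $\delta_j$ if $j\ge1$. Proposition~\ref{prop:paths}
therefore gives
\[
 Sg_s(x)\le\max\{Sg_s(z_-),\ Sg_s(z_+)+\delta_{j+1}H_j(x)\},
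\]
where for $j=0$ we use its last assertion. The last two displays yield
$Sg(y)-\lambda\le\Pi_j(y)$.
\end{proof}

\section{BV extension and singular derivatives}\label{sec:BV}

\subsection{Bands and total variation}
Let $g\in\mathcal X_d$. By H\"older's inequality,
$T^{-1}\int_{B_{2T}\setminus B_T}|g|\to0$ as $T\to\infty$. Cutting off and
mollifying thus gives $g^{(n)}\in C_c^\infty$ with $g^{(n)}\to g$ in
$L^{q_d}$ and $\limsup\|\nabla g^{(n)}\|_1\le|Dg|(\R^d)$. H\"older's
inequality also shows that $S_{a,b}g^{(n)}\to S_{a,b}g$ uniformly. Since
$|\nabla A_tg^{(n)}|\le\|\nabla g^{(n)}\|_1/(|K|t^d)$, we obtain
\begin{equation}\label{eq:lip}
 \Lip S_{a,b}g\le|Dg|(\R^d)/(|K|a^d).
\end{equation}
Lower semicontinuity of the variation transfers the gradient bound from
$g^{(n)}$ to $g$. The majorant $(|K|a^d)^{-1}|g|*\1_{B_b}$ places
$S_{a,b}g$ in $L^{q_d}$, and in $L^1$ if $g\in L^1$. This proves the
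assertions on bands.

For $f\in\mathcal X_d$ put $g=|f|$ and $u=M_Kf$. Then $g\in\mathcal X_d$
and $|Dg|\le|Df|$ as measures, which gives the second inequality
in~\eqref{eq:singular}. The functions $S_{1/n,n}g$ increase to $u$, and
$u\in L^{q_d}$ by the maximal theorem. Lower semicontinuity
proves~\eqref{eq:BV}.

\subsection{The singular part}
We use the following facts about a real $v\in BV_{\rm loc}$; see
\cite[Theorem~3.78, Proposition~3.92 and Remark~3.93]{AFP}.
\begin{enumerate}
\item[(a)] At $\HH^{d-1}$-almost every $x$, the functions
$v(x+\rho\,\cdot)$ converge in $L^1_{\rm loc}$ as $\rho\to0$. The limit is
a constant $v^\vee(x)$ on a half-space through zero and a constant
$v^\wedge(x)\le v^\vee(x)$ on its complement.
\item[(b)] The set $\{v^\wedge<v^\vee\}$ is $\sigma$-finite for
$\HH^{d-1}$. One has $|D^jv|=(v^\vee-v^\wedge)\HH^{d-1}$ and
$|D^sv|=|D^jv|+|D^cv|$.
\item[(c)] The map $v\mapsto D^cv$ is linear. The measure $|D^cv|$ vanishes
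on $\{v^\wedge=v^\vee=0\}$ and on sets that are $\sigma$-finite for
$\HH^{d-1}$.
\end{enumerate}
Below, $u(x)$ is the pointwise supremum. The functions
$u_T=\sup_{t\ge T}A_tg$ are bounded, and Lipschitz by~\eqref{eq:lip}. If
(a) holds at $x$ for both $g$ and $u$, we claim that
\begin{equation}\label{eq:traces}
 \max\{g^\wedge(x),u(x)\}\le u^\wedge(x)\le u^\vee(x)
    \le\max\{g^\vee(x),u(x)\}.
\end{equation}
The first inequality holds because $u\ge g$ almost everywhere and
$u\ge u_T$ for every $T$. For the last, put $k=(g-g^\vee(x))_+$, so that
$\int_{B(x,\rho)}k=o(\rho^d)$. Given $\eta>0$, choose $T$ with
$\int_{B(x,2t)}k\le\eta|K|t^d$ for all $t\le T$. For small $\rho$ and
$y\in B(x,\rho)$,
\[
 A_tg(y)\le
 \begin{cases}
  u_T(y)\le u(x)+\eta,&t\ge T,\\
  g^\vee(x)+\eta,&\rho\le t<T,\\
  g^\vee(x)+M_K(k\1_{B(x,2\rho)})(y),&t<\rho .
 \end{cases}
\]
By the weak type $(1,1)$ inequality, the last maximal function exceeds
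$\eta$ only on a set of measure $o(\rho^d)$. This proves~\eqref{eq:traces}.

It follows that $u^\vee-u^\wedge\le g^\vee-g^\wedge$ at $\HH^{d-1}$-almost
every point, so $|D^ju|\le|D^jg|$. For the Cantor part, (b) and (c) allow
us to consider only points where~\eqref{eq:traces} holds and
$g^\wedge(x)=g^\vee(x)$. There $A_tg(x)\to g^\vee(x)$ as $t\to0$. Hence
$u(x)\ge g^\vee(x)$, and $u^\wedge(x)=u^\vee(x)=u(x)$. Moreover either
$u(x)=g^\vee(x)$, or $u(x)=u_{1/n}(x)$ for some $n$. Apply (c) to $u-g$ and
to each $u-u_{1/n}$. It gives $D^cu=D^cg$ on the points of the first kind
and $D^cu=0$ on those of the second. Thus $|D^cu|\le|D^cg|$, which
completes the proof of~\eqref{eq:singular} and of
Theorem~\ref{thm:main}.\qed

\section{Scope and further questions}

Sections~\ref{sec:count} and~\ref{sec:BV} use no regularity of
$\partial K$. For any other convex body, the conclusions of
Theorem~\ref{thm:main} would therefore follow from the local
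input~\eqref{eq:input}. We have not verified it for general $C^1$ bodies or
for polytopes. The further results of~\cite{Long} on exact singular
identities, gradient continuity and general probability kernels are not
treated here.

\section*{Use of artificial intelligence}
This paper was produced by an AI system. Its proofs have not been formally
verified.

\end{document}
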